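\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TX}{\mathcal{T}_X}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\clspan}{\operatorname{\overline{\mathrm{span}}}}

\begin{document}

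\title[Desingularizing $C^*$-correspondences]{Desingularizing $\boldsymbol{C^*}$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $C^*$-correspondence $X$ over $A$ is a corner of a correspondence $Y$ over $B$ whose left action is both injective and compact. The algebra $A$ is a corner of $B$, and $\OO_X$ is a full corner of $\OO_Y$ with the same gauge action. We then study how simple $B$ can be made. Every graph has a desingularization by a graph that preserves the gauge action, and every topological graph has one over a Fell algebra. All topological graphs with a given vertex space can be desingularized over commutative algebras if and only if that space is totally disconnected. This remains true when nothing but the Morita equivalence class is to be preserved.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebra $\OO_X$ that Pimsner \cite{Pim} and Katsura \cite{Kat2} associate to a $C^*$-correspondence $X$ over $A$ is easiest to analyze when $X$ is \emph{regular}, meaning that the left action $\phi$ is injective and takes values in the compact operators. For the correspondence of a graph, these conditions say that there are no sinks and no infinite emitters. Drinen and Tomforde \cite[Theorem~2.11]{DT} removed both kinds of singular vertex by attaching tails, without changing the Morita equivalence class of the graph algebra.

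For correspondences, Muhly and Tomforde \cite[Theorem~4.3]{MT} removed the analogue of sinks. Starting from any $X$, they built a correspondence $Y$ over an algebra $B$ with injective left action, and a projection $p$, such that
\begin{equation}\label{corners}
pBp=A,\qquad pYp=X,\qquad p\OO_Yp=\OO_X,
\end{equation}
the last corner being full. Kakariadis and Katsoulis \cite{KK} later found a large family of tails with the same effect. In these constructions $A$ is a direct summand of $B$, and this prevents $Y$ from being regular unless $A$ already acts compactly on $X$. Even in that case, the correspondence of \cite{MT} is regular only when $\ker\phi$ is a direct summand of $A$ \cite[Lemma~4.5]{MT}.

In this paper we shall remove all the singularities of an arbitrary correspondence. Theorem~\ref{main} produces a \emph{regular and full} correspondence $Y$ satisfying \eqref{corners}, with the last corner full and the gauge actions in agreement. In fact $Y$ is given by an injective endomorphism of $B$. The algebra $B$ is assembled from $A$ and $A/J_X$ by Morita equivalences and extensions, so it is type~I, or nuclear, whenever $A$ is. The theorem also applies to Toeplitz algebras and to the relative Cuntz-Pimsner algebras in between.

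The requirement $pBp=A$ is the point of this statement. If it is dropped, a regular model can be obtained from Takai duality, or from the dilation of $X$ to a Hilbert bimodule \cite{Pim,AA,KK}; see \cite{Sch} and the recent \cite[\S2]{MuSu} for descriptions of the resulting crossed products. In those models $A$ is replaced by the whole fixed-point algebra of the gauge action, and the simplicity of the coefficients is lost. For the Cuntz algebra $\OO_2$, for instance, $\C$ is replaced by a UHF algebra. We borrow from that circle of ideas, and especially from Abadie's work on enveloping actions \cite{Aba}, the use of matrices whose $(m,n)$ entry has degree $m-n$. Our step is to keep only a part of this matrix algebra, chosen so that it has $A$ as a corner and is still carried into itself by the shift.

One would most like a stronger conclusion, namely that $B$ can be taken commutative when $A$ is, as happens both in \cite{DT} and in \cite{MT}. In particular one would like a Drinen-Tomforde theorem for topological graphs. We shall show that this is false, and locate the point at which it fails. The results are collected in the following table.

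\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Source of $\boldsymbol{X}$} & \textbf{$\boldsymbol{B}$ can be chosen} & \textbf{But not always}\\ \hline
any commutative $A$ & type I & liminal\\
a topological graph & a Fell algebra & with Hausdorff spectrum\\
a totally disconnected one & commutative & \\
a graph & $c_0$ of a countable set & \\ \hline
\end{tabular}
\end{center}

All the positive results preserve the gauge action. For graphs this goes beyond \cite{DT}, where the edges leaving an infinite emitter are replaced by paths of unbounded length. The negative result in the second row needs no compatibility with any structure: over every vertex space that is not totally disconnected, there is a topological graph whose algebra is not even Morita equivalent to the algebra of a regular correspondence over a commutative $C^*$-algebra (Theorem~\ref{dimension}). We also give exact criteria for individual examples. For instance, a partially defined local homeomorphism of a compact metrizable space has a desingularization over a commutative algebra, in the sense of Definition~\ref{desing}, precisely when every connected component of its domain is compact (Corollary~\ref{components}).

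We proceed as follows. Section~\ref{prelim} fixes notation. In Section~\ref{graphs} we describe the new tails for graphs and topological graphs, where they can be written down edge by edge. Section~\ref{main-sec} contains the general construction and the main theorem. In Section~\ref{choosing} we use the freedom in the construction to simplify the coefficient algebra, and in Section~\ref{obstructions} we show that it cannot be simplified further. Section~\ref{conclusion} records what we have not been able to decide.

\section{Preliminaries}\label{prelim}

Our terminology follows \cite{MT}. Let $X$ be a $C^*$-correspondence over $A$ with left action $\phi\colon A\to\Li(X)$. We call $X$ \emph{proper} if $\phi(A)\subseteq\K(X)$, \emph{regular} if in addition $\phi$ is injective, and \emph{essential} if $\phi(A)X$ spans a dense subspace of $X$. None of these properties is assumed unless stated. For subsets $S,T,\dots$ of a $C^*$-algebra, $[ST\cdots]$ denotes the closed linear span of the indicated products.

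Let $J_X:=\phi^{-1}(\K(X))\cap(\ker\phi)^\perp$. Throughout, $K$ is an ideal of $A$ contained in $J_X$, and $\OO:=\OO(K,X)$ is the $C^*$-algebra generated by a universal representation $(\pi,t)$ that is coisometric on $K$; that is, $\pi(a)=\pi^{(1)}(\phi(a))$ for $a\in K$. The choices $K=J_X$ and $K=0$ give $\OO_X$ and the Toeplitz algebra $\TX$. The universal representation is injective (see \cite[Proposition~2.21]{MS} and \cite[\S11]{Kat4}), so we regard $A$ and $X$ as subspaces of $\OO$. Then $\pi^{(1)}$ identifies $\K(X)$ with $[XX^*]$.

Put $X^0:=A$ and $X^n:=[X\cdots X]$ with $n$ factors. We write $\gamma$ for the gauge action and $\OO^{(k)}$ for its $k$th spectral subspace. This subspace is the closed span of the sets $X^m(X^l)^*$ with $m-l=k$. The algebra $\OO^{(0)}$ is called the \emph{core}.

We shall use the equality
\begin{equation}\label{K-eq}
A\cap[X\OO]=K .
\end{equation}
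The inclusion $\supseteq$ is the coisometry condition. Conversely, let $a\in A\cap[X\OO]$. Multiplying on the left by an approximate unit of $[XX^*]$ shows that $a\in[XX^*]$, say $a=\pi^{(1)}(T)$. Now represent $\TX$ faithfully on the Fock module $\F=A\oplus X\oplus X^{\otimes2}\oplus\cdots$. For $c\in K$, the element $\pi(c)-\pi^{(1)}(\phi(c))$ of $\TX$ acts as $c$ on the summand $A$ and as zero on the others. Hence everything in the kernel of $\TX\to\OO$ maps $\F$ into $\F K$. Applying $\pi(a)-\pi^{(1)}(T)$ to the summand $A$ gives $aA\subseteq K$, so $a\in K$.

If $Y$ is a regular correspondence over $B$, then $B\subseteq[YY^*]$ in $\OO_Y$. Since $Y^m=[Y^mB]$, it follows that
\begin{equation}\label{increasing}
[Y^m(Y^l)^*]\subseteq[Y^{m+1}(Y^{l+1})^*]\qquad(m,l\geq0).
\end{equation}
In particular the algebras $C_n:=[Y^n(Y^n)^*]$ increase, and their union is dense in the core of $\OO_Y$. Each $C_n$ is Morita equivalent to an ideal of $B$. The next lemma is a converse which lets us recognize regular correspondences.

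\begin{lemma}\label{recognize}
Let $\beta$ be a strongly continuous action of $\T$ on a $C^*$-algebra $C$. Let $B$ be a $C^*$-subalgebra fixed by $\beta$, and let $Y$ be a closed subspace on which $\beta_z$ is multiplication by $z$. Suppose that
\[
BY\subseteq Y,\qquad YB\subseteq Y,\qquad Y^*Y\subseteq B\subseteq[YY^*].
\]
Then $Y$ is a regular correspondence over $B$, and the inclusions of $B$ and $Y$ induce an isomorphism of $\OO_Y$ onto $C^*(B,Y)$ that carries the gauge action to $\beta$.
\end{lemma}

\begin{proof}
The inclusions form an injective representation $(\pi,t)$ of $Y$. Each $b\in B$ equals $\pi^{(1)}(T)$ for some $T\in\K(Y)$, and then $by=Ty$ for all $y\in Y$. So the left action of $b$ is $T$. Thus the left action is compact and injective, and $(\pi,t)$ is coisometric on $B$. The gauge-invariant uniqueness theorem \cite[Theorem~4.1]{FMR}, \cite[Theorem~5.1]{MT} completes the proof.
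\end{proof}

\begin{definition}\label{desing}
A \emph{desingularization} of $\OO(K,X)$ \emph{over $B$} is a regular correspondence $Y$ over $B$, together with an isomorphism of $\OO(K,X)$ onto a full corner of $\OO_Y$ that intertwines the gauge actions and maps $A$ into $B$.
\end{definition}

\section{Viewing the tails in graphs and topological graphs}\label{graphs}

A \emph{topological graph} $E=(E^0,E^1,r,s)$ consists of second countable locally compact Hausdorff spaces $E^0$ and $E^1$, a local homeomorphism $r\colon E^1\to E^0$, and a continuous map $s\colon E^1\to E^0$. Our edges point as in \cite{DT,MT}, and opposite to those in \cite{Kat1}. The correspondence $X(E)$ over $C_0(E^0)$ is the completion of $C_c(E^1)$ for the operations
\[
(a\xi b)(e)=a(s(e))\,\xi(e)\,b(r(e)),\qquad
\langle\xi,\eta\rangle(v)=\sum_{r(e)=v}\overline{\xi(e)}\eta(e),
\]
and $\OO(E):=\OO_{X(E)}$. Ordinary graphs are the case of discrete spaces.

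We need the following facts from \cite[\S\S1--2]{Kat1}. The correspondence $X(E)$ is essential. It is proper if and only if $s$ is proper, and regular if and only if $s$ is proper and surjective. Tensor products of such correspondences are the correspondences of the associated spaces of paths. Finally, $J_{X(E)}=C_0(E^0\setminus E^0_{\mathrm{sg}})$, where $E^0_{\mathrm{sg}}$ is the closed set of singular vertices.

\begin{definition}\label{F-def}
Suppose that $E^1$ is a disjoint union of open sets $W_0,W_1,\dots$, possibly empty, on each of which $s$ is proper. Let $\Omega_n:=E^0$ for $n\leq0$, and for $n\geq1$ let
\[
\Omega_n:=E^0_{\mathrm{sg}}\cup\overline{s(W_n\cup W_{n+1}\cup\cdots)} .
\]
Let $F$ be the topological graph with vertex space $\bigsqcup_{n\in\Z}\Omega_n\times\{n\}$ and with edges of two kinds.
\begin{enumerate}
\item For each $n\in\Z$ and $v\in\Omega_{n+1}$, there is an edge from $(v,n)$ to $(v,n+1)$.
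\item For $0\leq j\leq n$, consider the paths $e_ne_{n-1}\cdots e_j$ in $E$ such that $e_n\in W_n$, $e_i\in W_0\cup\dots\cup W_i$ for $j\leq i<n$, and $r(e_j)\in\Omega_j$. Each such path is an edge from $(s(e_n),n)$ to $(r(e_j),j)$.
\end{enumerate}
The edge space is the disjoint union of the spaces $\Omega_{n+1}$ in (1) and the spaces of paths in (2).
\end{definition}

\begin{theorem}\label{graph-thm}
In this situation $X(F)$ is a desingularization of $\OO(E)$. In particular, the $C^*$-algebra of any countable graph is gauge-equivariantly isomorphic to a full corner in the $C^*$-algebra of a row-finite graph with no sinks and no sources.
\end{theorem}

We shall prove this in Section~\ref{choosing}. For an ordinary graph, list the edges leaving each infinite emitter as $g_0,g_1,\dots$, put $g_n$ in $W_n$, and put all remaining edges in $W_0$. Then $\Omega_n=E^0_{\mathrm{sg}}$ for $n\geq1$. So $F$ has a tail at each singular vertex, as in \cite{DT}, and the negative levels add a head at every vertex. The difference lies in the edges of kind (2), which may return to the tails themselves.

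\begin{example}
Let $E$ have one vertex and infinitely many edges, so that $\OO(E)=\OO_\infty$. Then $F$ has vertices $v_n$ for $n\in\Z$, one edge from $v_n$ to $v_{n+1}$, and $n!/j!$ edges from $v_n$ to $v_j$ whenever $0\leq j\leq n$. In the graph of \cite{DT}, by contrast, each tail vertex sends a single edge back to $v_0$, and the generators of $\OO_\infty$ acquire the degrees $1,2,3,\dots$.
\end{example}

One class of topological graphs will be especially useful. Let $\Omega$ be second countable, locally compact and Hausdorff, let $U\subseteq\Omega$ be open, and let $\sigma\colon U\to\Omega$ be a local homeomorphism. Take $E^0=\Omega$, $E^1=U$, $r=\sigma$, and let $s$ be the inclusion. We denote the resulting algebra by $C^*(\Omega,\sigma)$. Here $J_{X(E)}=C_0(U)$. By \cite[Proposition~10.9]{Kat3} and \cite{Ren2}, $C^*(\Omega,\sigma)$ is the full, and also the reduced, $C^*$-algebra of the \'etale groupoid
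\[
G=\{(x,m-n,y):\sigma^m(x)=\sigma^n(y)\}.
\]
An element of $C_c(U)\subseteq X(E)$ corresponds to a function supported on the arrows $(x,1,\sigma(x))$. Katsura showed that every $\OO(E)$ is isomorphic to some $C^*(\Omega,\sigma)$, with $\Omega$ the boundary path space of $E$ \cite[\S\S4--6]{Kat5}. His isomorphism is induced by a factor map, so it is gauge-equivariant and maps $C_0(E^0)$ into $C_0(\Omega)$.

\section{Desingularizing $C^*$-correspondences}\label{main-sec}

Write $\KK:=\K(\ell^2(\Z))$, with matrix units $e_{m,n}$. Let $S:=1\otimes\sum_ne_{n+1,n}$ be the bilateral shift, which is a unitary in $\M(\OO\otimes\KK)$, and let $p:=1\otimes e_{0,0}$.

\begin{definition}\label{construction}
An \emph{exhaustion} of $X$ is a sequence $X_0\subseteq X_1\subseteq\cdots$ of closed $A$-subbimodules of $X$ with dense union. The \emph{constant exhaustion} has $X_n=X$ for all $n\geq0$. Given an exhaustion, put $X_n:=0$ for $n<0$, and for integers $m>i$ define
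\[
X_{i,i}:=A,\qquad X_{m,i}:=[X_{m-1}X_{m-2}\cdots X_i]\subseteq\OO .
\]
Inside $\OO\otimes\KK$ we set
\[
B_i:=\clspan\{X_{m,i}X_{n,i}^*\otimes e_{m,n}:m,n\geq i\},\qquad
B:=\clspan\{B_i:i\in\Z\},
\]
and we define $Y:=S^*B$ and $\alpha(b):=SbS^*$ for $b\in B$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a $C^*$-correspondence over $A$, and let $K$ be an ideal contained in $J_X$. Choose an exhaustion of $X$; if $X$ is not essential, choose the constant one.
\begin{enumerate}
\item[(a)] The space $B$ is a $C^*$-algebra, $\alpha$ is an injective endomorphism of $B$, and $Y$ is isomorphic to the correspondence $B$ with left action $\alpha$. Thus $Y$ is regular and full. It is essential if $X$ is.
\item[(b)] We have $pBp=A\otimes e_{0,0}$ and $pYp=X_0\otimes e_{0,0}$, and these are contained in $B$ and $Y$ respectively.
\item[(c)] The algebra $\OO_Y$ is $C^*(B,Y)$, and $c\mapsto c\otimes e_{0,0}$ is a gauge-equivariant isomorphism of $\OO(K,X)$ onto the full corner $p\OO_Yp$. Hence $Y$ is a desingularization of $\OO(K,X)$. If $X$ is essential, then $\OO_Y=\OO(K,X)\otimes\KK$.
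\item[(d)] There are ideals $I_{-1}\subseteq I_0\subseteq I_1\subseteq\cdots$ of $B$ with dense union such that $I_{-1}\cong c_0(\N,A)$ and each $I_k/I_{k-1}$ is Morita equivalent to a quotient of $A$. For the constant exhaustion, this quotient is $A$ when $k=0$ and $A/K$ when $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main-cor}
For every $C^*$-correspondence $X$ over $A$ there is a regular and full correspondence $Y$ over an algebra $B$ such that \eqref{corners} holds, with $\OO_X$ a full corner of $\OO_Y$ and the gauge actions in agreement. If $A$ is type~I or nuclear, then so is $B$. If $A$ is separable and $X$ is countably generated, then $B$ is separable, and if moreover $A$ is AF, then $B$ is AF.
\end{corollary}

\begin{proof}
Take $K=J_X$ and the constant exhaustion. Separability is clear from the definition of $B$. The other properties pass to quotients, to extensions, to Morita equivalent algebras and to closures of increasing unions of ideals, so they follow from (d). For AF algebras we are working among separable algebras and using \cite{Bro} for extensions.
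\end{proof}

The proof of the theorem depends on the way in which the spaces $B_i$ multiply.

\begin{lemma}\label{products}
For all $i,j\in\Z$ we have $B_i^*=B_i$, $B_iB_j\subseteq B_{\min(i,j)}$ and $SB_iS^*\subseteq B_{i+1}$. Moreover, $A\otimes e_{i,i}$ is a full corner of the $C^*$-algebra $B_i$, and it is all of $B_i$ when $i<0$.
\end{lemma}

\begin{proof}
Self-adjointness is clear. Let $j\leq i\leq m,n$. Since $X^*X\subseteq A$ and each $X_k$ is a bimodule,
\[
X_{n,i}^*X_{n,j}\subseteq X_{i,j}\qquad\text{and}\qquad X_{m,i}X_{i,j}\subseteq X_{m,j}.
\]
Therefore $(X_{m,i}X_{n,i}^*)(X_{n,j}X_{l,j}^*)\subseteq X_{m,j}X_{l,j}^*$, which gives $B_iB_j\subseteq B_j$. The case $j>i$ follows by taking adjoints. Because the $X_k$ increase, $X_{m,i}\subseteq X_{m+1,i+1}$, and this gives $SB_iS^*\subseteq B_{i+1}$.

The $(i,i)$ corner of $B_i$ is $A\otimes e_{i,i}$. Since $X_{m,i}=[X_{m,i}A]$, the space $X_{m,i}\otimes e_{m,i}$ lies in $B_i$, and indeed in the ideal generated by that corner. These spaces generate $B_i$, so the corner is full. If $i<0$, then $X_i=0$, and hence $X_{m,i}=0$ for $m>i$.
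\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemma~\ref{products}, $B$ is a $C^*$-algebra and $\alpha(B)\subseteq B$. The map $\alpha$ is injective because $S$ is unitary. For $b,c\in B$ we have
\[
(S^*b)^*(S^*c)=b^*c,\qquad b\,(S^*c)=S^*\alpha(b)c .
\]
So $c\mapsto S^*c$ identifies $Y$ with the stated correspondence. If $X$ is essential, then $A$ contains an approximate unit for $\OO$. Since $\alpha(B)$ contains every $A\otimes e_{n,n}$, it follows that $Y$ is essential.

(b) Each $1\otimes e_{n,n}$ multiplies $B$ into itself on both sides. As $pS^*=S^*(1\otimes e_{1,1})$, the projection $p$ also multiplies $Y$ into itself. Only $B_0$ contributes to the $(0,0)$ and $(1,0)$ entries of $B$, and these entries are $A$ and $X_0$ respectively. Since $S^*$ moves the $(1,0)$ entry to position $(0,0)$, we obtain (b).

(c) Define an action $\beta$ of $\T$ on $\OO\otimes\KK$ by
\[
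\beta_z(c\otimes e_{m,n}):=z^{n-m}\gamma_z(c)\otimes e_{m,n}.
\]
Elements of $X_{m,i}X_{n,i}^*$ have degree $m-n$, so $\beta$ fixes $B$ and $\beta_z$ multiplies $Y$ by $z$. Also
\[
[YY^*]=S^*BS\supseteq S^*\alpha(B)S=B .
\]
Lemma~\ref{recognize} now identifies $\OO_Y$ with $C^*(B,Y)$, and its gauge action with $\beta$. By the proof of (b), $p$ is a multiplier of $\OO_Y$.

The space $Y$ contains $A\otimes e_{n-1,n}$ for all $n$, so $A\otimes\KK\subseteq\OO_Y$. We claim that $\OO\otimes e_{0,0}\subseteq\OO_Y$. For the constant exhaustion this follows from (b). If $X$ is essential, then $X_n=[AX_nA]$. Multiplying $X_n\otimes e_{n+1,n}\subseteq B$ on both sides by $A\otimes\KK$ then shows that $X_n\otimes\KK\subseteq\OO_Y$ for all $n$, so that $\OO_Y=\OO\otimes\KK$. In either case $p\OO_Yp=\OO\otimes e_{0,0}$, and $\beta$ restricts to $\gamma$ on this corner.

An ideal of $\OO_Y$ containing the corner contains $A\otimes\KK$. It therefore contains each $B_i$, by Lemma~\ref{products}, and so it contains $B$ and $Y=[YB]$. Hence the corner is full.

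(d) Let $I_k:=\clspan\{B_i:i\leq k\}$. By Lemma~\ref{products} these are ideals, $I_{-1}=\bigoplus_{i<0}A\otimes e_{i,i}$, and $I_k=I_{k-1}+B_k$. So $I_k/I_{k-1}\cong B_k/(B_k\cap I_{k-1})$. This algebra has $A/N_k$ as a full corner, where
\[
N_k:=\{a\in A:a\otimes e_{k,k}\in I_{k-1}\}.
\]
Clearly $N_0=0$. For the constant exhaustion and $k\geq1$, the $(k,k)$ entry of $I_{k-1}$ contains $[XX^*]$ and is contained in $[X\OO]$. Thus $N_k=K$ by \eqref{K-eq}.
\end{proof}

\begin{remark}
Two features of Corollary~\ref{main-cor} are forced by \eqref{corners}. If $Y$ is regular and $p$ is central in $\M(B)$, then $X=pYp$ is a direct summand of the module $Y$, and so $X$ is proper. Thus in general the tail has to be attached to $A$ by a nontrivial extension. Similarly, if $\alpha$ is an automorphism, then $[YY^*]=B$, whence $[XX^*]\subseteq pBp=A$ and $X$ is a Hilbert bimodule. So an injective endomorphism is the most that can be asked for.
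\end{remark}

\section{Choosing the tail}\label{choosing}

By using an exhaustion that grows slowly, we can make $B$ much simpler. Our first result is a Drinen-Tomforde theorem for correspondences in which the tail is a direct sum of quotients of $A$. In particular $B$ can be replaced by a commutative algebra when $A$ is commutative.

\begin{theorem}\label{split}
Let $X=\bigoplus_{n\geq0}Z_n$ be a direct sum of essential proper correspondences over $A$, and let $K$ be an ideal contained in $J_X$. Put $X_n:=Z_0\oplus\dots\oplus Z_n$ for $n\geq0$ and $X_n:=0$ for $n<0$, and define
\[
K_n:=\{a\in K:aX\subseteq X_{n-1}\},\qquad A_n:=A/K_n\qquad(n\in\Z),
\]
so that $A_n=A$ for $n\leq0$. Then $\OO(K,X)$ has a desingularization over $B':=\bigoplus_{n\in\Z}A_n$, namely
\begin{equation}\label{Yprime}
Y':=\bigoplus_{n\in\Z}A_{n+1}\ \oplus\bigoplus_{0\leq j\leq n}Z_n\otimes_AX_{n-1}\otimes_A\dots\otimes_AX_j\otimes_AA_j .
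\end{equation}
Here the summand $A_{n+1}$ is an $A_n$--$A_{n+1}$ correspondence, and the summand indexed by $(j,n)$ is an $A_n$--$A_j$ correspondence, equal to $Z_n\otimes_AA_n$ when $j=n$.
\end{theorem}

\begin{proof}
Form $B$ and $Y$ from the exhaustion $(X_n)$. We shall obtain $B'$ and $Y'$ by cutting down with a full projection.

Let $\Pi_n\in\Li(X)$ be the projection onto $X_n$. It commutes with $\phi(A)$, and $\phi(a)\Pi_n$ is compact. So $\psi_n(a):=\pi^{(1)}(\phi(a)\Pi_n)$ defines a homomorphism $\psi_n\colon A\to[X_nX_n^*]$ with
\[
a\,\psi_n(b)=\psi_n(ab)=\psi_n(a)\,b .
\]
An approximate unit $(u_\lambda)$ of $A$ is also one for $\OO$. It follows that $\psi_n(u_\lambda)$ converges strictly to a projection $P_n\in\M(\OO)$ satisfying
\[
P_na=aP_n=\psi_n(a),\qquad P_n\xi=\Pi_n\xi\qquad(a\in A,\ \xi\in X).
\]
These projections increase with $n$, and they vanish for $n<0$. Put $R_n:=1-P_{n-1}$.

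The homomorphism $a\mapsto R_na$ has kernel $K_n$. Indeed, if $a\in K_n$, then $a=\pi^{(1)}(\phi(a))=\psi_{n-1}(a)$. Conversely, if $a=\psi_{n-1}(a)$, then $aX\subseteq X_{n-1}$, and $a\in K$ by \eqref{K-eq}. We may therefore identify $A_n$ with $R_nA$.

Let $q:=\sum_nR_n\otimes e_{n,n}\in\M(\OO\otimes\KK)$. We have $R_mX_{m,i}=0$ for $i<m$, and $R_mA\otimes e_{m,m}\subseteq B_m+B_{m-1}$. Hence $qB\subseteq B$ and
\[
qBq=\bigoplus_nR_nA\otimes e_{n,n}=B' .
\]
Since $Y=[BY]=[YB]$, the projection $q$ multiplies $Y$ into itself on both sides.

We next check that $[BqB]=B$. This ideal contains $A\otimes e_{n,n}$ for $n\leq0$. If it contains $A\otimes e_{n-1,n-1}$, then it contains $B_{n-1}$, and hence $P_{n-1}A\otimes e_{n,n}$. As it also contains $R_nA\otimes e_{n,n}$, it contains $A\otimes e_{n,n}$. By induction and Lemma~\ref{products}, it is all of $B$.

Consequently $[YqY^*]=[YY^*]$ and $[YqY]=[YY]$. Put $Y':=qYq$. The first equality gives
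\[
[Y'Y'^*]=q[YY^*]q\supseteq B',
\]
so Lemma~\ref{recognize} applies to $B'$ and $Y'$. The two equalities together with \eqref{increasing} show that $C^*(B',Y')=q\OO_Yq$. Since $p\leq q$, the algebra $\OO\otimes e_{0,0}$ is a full corner of $\OO_{Y'}=q\OO_Yq$, and $A\otimes e_{0,0}\subseteq B'$. Thus $Y'$ is a desingularization.

It remains to compute $Y'=qS^*Bq$. Because $X_{j,i}^*R_j=0$ for $i<j$, it is the closed span of the spaces $R_nX_{n+1,j}R_j\otimes e_{n,j}$ with $j\leq n+1$. These spaces are mutually orthogonal, because the inner products lie in the diagonal algebra $B'$. For $j=n+1$ the entry is $R_{n+1}A=A_{n+1}$. For $j\leq n$ it vanishes unless $j\geq0$, and then it is $[Z_nX_{n-1}\cdots X_jR_jA]$, because $R_nX_n=Z_n$. This is \eqref{Yprime}.
\end{proof}

When $X$ is itself proper and $K=J_X$, one may take $Z_0=X$. Apart from the negative levels, $Y'$ is then $X$ with the tail $A/J_X,A/J_X,\dots$ attached, and this special case is among the tails of \cite{KK}.

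\begin{proof}[Proof of Theorem~\ref{graph-thm}]
Let $Z_n$ be the closure of $C_c(W_n)$ in $X(E)$. Each $Z_n$ is essential and proper, and $X(E)=\bigoplus_nZ_n$. Apply Theorem~\ref{split} with $K=J_{X(E)}$. Then $K_n=C_0(E^0\setminus\Omega_n)$, so $B'=C_0(F^0)$. The summands $A_{n+1}$ in \eqref{Yprime} are the correspondences of the edges of kind (1). The product $Z_n\otimes X_{n-1}\otimes\dots\otimes X_j$ is the correspondence of the space of paths $e_n\cdots e_j$ with $e_n\in W_n$ and $e_i\in W_0\cup\dots\cup W_i$. Tensoring with $C_0(\Omega_j)$ restricts to the paths ending in $\Omega_j$, which are the edges of kind (2). Hence $Y'\cong X(F)$.

If $E$ is discrete, then so is $F$. Regularity of $X(F)$ says that $F$ is row-finite with no sinks, and every vertex of $F$ receives an edge of kind (1).
\end{proof}

A general topological graph has no decomposition as in Definition~\ref{F-def}, but its edges can still be exhausted by relatively compact open sets. Recall that a positive element $b$ of $B$ is \emph{abelian} if $\overline{bBb}$ is commutative. A \emph{Fell algebra} is a $C^*$-algebra that is generated as an ideal by its abelian elements; see \cite[\S3]{HKS}. Such an algebra is liminal, and its spectrum is covered by open sets whose ideals are Morita equivalent to commutative algebras.

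\begin{theorem}\label{fell}
For every topological graph $E$, the algebra $\OO(E)$ has a desingularization over a Fell algebra.
\end{theorem}

\begin{proof}
By the last paragraph of Section~\ref{graphs}, it suffices to treat $C^*(\Omega,\sigma)$, with $A=C_0(\Omega)$. Write $U$ as an increasing union of open sets $V_0,V_1,\dots$ whose closures are compact subsets of $U$. Let $X_n$ be the closure of $C_c(V_n)$, and form $B$ from this exhaustion. The subalgebras $A\otimes e_{n,n}$ generate $B$ as an ideal. So it is enough to show that each of them is the closed span of elements that are abelian in $B$. For $n\leq0$ this is clear, since the $(n,n)$ entry of $B$ is $A$.

Fix $n\geq1$. For $1\leq k\leq n$, let $D_k$ be the set of $x\in\Omega$ such that $\sigma^j(x)$ is defined and lies in $\overline{V_{n-1-j}}$ for $0\leq j<k$. Induction on $k$ shows that $D_k$ is a compact subset of the domain of $\sigma^k$. Since $\sigma^k$ is locally injective, every point of $\Omega$ has an open neighborhood $W$ such that $\sigma^k$ is injective on $W\cap D_k$ for $1\leq k\leq n$. Let $f\in C_c(W)$ be positive.

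The $(n,n)$ entry of $B$ is the closed span of $A$ and of elements $\xi\eta^*$, where $1\leq k\leq n$ and $\xi,\eta\in C_c(G)$ are supported in $\{(x,k,\sigma^k(x)):x\in D_k\}$. The function $f\xi\eta^*f$ vanishes outside
\[
\{(x,0,y):x,y\in W\cap D_k,\ \sigma^k(x)=\sigma^k(y)\},
\]
and this set consists of units. Thus $(f\otimes e_{n,n})B(f\otimes e_{n,n})\subseteq A\otimes e_{n,n}$, so $f\otimes e_{n,n}$ is abelian. By a partition of unity, such functions $f$ span $C_c(\Omega)$.
\end{proof}

\section{Obstructions}\label{obstructions}

We now show that the algebra in Theorem~\ref{fell} cannot always be made commutative, or even be given a Hausdorff spectrum. Note that condition (3) below involves neither the gauge action nor the coefficient algebra of $E$.

\begin{theorem}\label{dimension}
For a second countable locally compact Hausdorff space $\Omega$, the following are equivalent.
\begin{enumerate}
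\item $\Omega$ is totally disconnected.
\item For every topological graph $E$ with $E^0=\Omega$, there is a topological graph $F$ such that $X(F)$ is a desingularization of $\OO(E)$.
\item For every topological graph $E$ with $E^0=\Omega$, the algebra $\OO(E)$ is Morita equivalent to $\OO_Y$ for some regular correspondence $Y$ over a $C^*$-algebra with Hausdorff primitive ideal space.
\end{enumerate}
\end{theorem}

For individual correspondences we have the following converse to Theorem~\ref{split}.

\begin{theorem}\label{criterion}
Let $A$ be a unital $C^*$-algebra with Hausdorff primitive ideal space, let $X$ be an essential correspondence over $A$, and let $K$ be an ideal contained in $J_X$. Suppose either that $K=0$, or that every element of the core of $\OO(K,X)$ that commutes with $A$ belongs to $A$. Then the following are equivalent.
\begin{enumerate}
\item $X$ is a countable direct sum of proper correspondences.
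\item $\OO(K,X)$ has a desingularization over a direct sum of quotients of $A$.
\item $\OO(K,X)$ has a desingularization over a $C^*$-algebra with Hausdorff primitive ideal space.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{components}
Let $\Omega$ be compact and metrizable, and let $\sigma\colon U\to\Omega$ be a local homeomorphism defined on an open subset $U$. If every connected component of $U$ is compact, then $C^*(\Omega,\sigma)$ is desingularized by a topological graph. Otherwise it has no desingularization over any algebra with Hausdorff primitive ideal space.
\end{corollary}

All three statements rest on one lemma. We use the notation $C_n=[Y^n(Y^n)^*]$ from Section~\ref{prelim}.

\begin{lemma}\label{key}
Let $Y$ be a regular correspondence over $B$, where $\Prim B$ is Hausdorff, and let $\rho$ be a $*$-homomorphism defined on $\OO_Y$. Let $P,P'$ be projections in $\rho(C_n)$, let $m,l\geq n$, and put
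\[
L:=[P\rho(Y^m)\rho(Y^l)^*P'] .
\]
Then $[LL^*]$ has a unit $Q$, possibly zero. This $Q$ is a central projection of $P\rho(C_m)P$, and $Qx=x$ for all $x\in L$.
\end{lemma}

\begin{proof}
The spaces $M:=[P\rho(Y^m)]$ and $M':=[P'\rho(Y^l)]$ are Hilbert modules over $\rho(B)$, since $P\in\rho(C_m)$ and $P'\in\rho(C_l)$ by \eqref{increasing}. The ideal $I:=[M'^*M']$ of $\rho(B)$ is Morita equivalent to the unital algebra $[M'M'^*]=P'\rho(C_l)P'$. So $\Prim I$ is a compact open subset of the Hausdorff space $\Prim\rho(B)$, and is therefore closed. Thus $\rho(B)=I\oplus I^\perp$, and
\[
P\rho(C_m)P=[MM^*]=[MIM^*]\oplus[MI^\perp M^*].
\]
Since $L=[MM'^*]$, the first summand is $[LL^*]$. A direct summand of a unital algebra has a unit $Q$, which is central. For $x\in L$ we have $(x-Qx)(x-Qx)^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
If (1) holds, then $\Omega$ has a base of compact open sets, and hence so does $E^1$. So $E^1$ is a countable disjoint union of compact open sets, and Theorem~\ref{graph-thm} gives (2). Clearly (2) implies (3).

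Suppose that (1) fails. By a \emph{continuum} we mean a compact connected set with more than one point. The space $\Omega$ contains a continuum, for otherwise its compact neighborhoods would be totally disconnected and it would have a base of compact open sets. Choose a point $b$ of this continuum and a point $v\neq b$ of $\Omega$. By boundary bumping \cite[Corollary~5.5]{Nad}, every neighborhood of $b$ contains a continuum through $b$, which may be chosen inside any given continuum through $b$.

\smallskip
\noindent\textsc{Step 1: The graph.}
Let $E^0:=\Omega$ and $E^1:=U:=\Omega\setminus\{b,v\}$. Let $r$ be the inclusion, and let $s$ be constant with value $v$. Then $X:=X(E)=C_0(U)$, and $\phi(a)$ is the scalar $a(v)$. Since $U$ is not compact, $\phi(a)$ is compact only when it is zero, so $J_X=0$. Moreover $X\otimes X=0$, as $v\notin U$. The Fock representation on $A\oplus X$ thus identifies $\OO(E)$ with
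\[
D:=\left\{\begin{pmatrix}a&\eta\\ \xi&a(v)+k\end{pmatrix}:a\in C_0(\Omega),\ \xi,\eta,k\in C_0(U)\right\}\subseteq C_b(\Omega,M_2).
\]
The quotient of $D$ by the ideal $M_2(C_0(U))$ is $\C^2$. So the irreducible representations of $D$ are the evaluations $\ev_x$ for $x\in U$, and the two characters $\chi_b$ and $\chi_v$ given by $a(b)$ and $a(v)$. Note that $\ev_b=\chi_b\oplus\chi_v$.

As $x\to b$ in $U$, the point $\ker\ev_x$ of $\Prim D$ converges to both $\ker\chi_b$ and $\ker\chi_v$. Every compact subset of $U$ is closed in $\Prim D$, so each point of $U$ can be separated from every other point of $\Prim D$. Hence $\ker\chi_b$ and $\ker\chi_v$ form the only pair of distinct points that do not have disjoint neighborhoods.

\smallskip
\noindent\textsc{Step 2: A field of representations.}
Suppose that $Y$ is regular over $B$, that $\Prim B$ is Hausdorff, and that $Z$ is an $\OO_Y$--$D$ imprimitivity bimodule. Let $\rho'$ and $\rho''$ be the irreducible representations of $\OO_Y$ induced from $\chi_b$ and $\chi_v$, with kernels $I'$ and $I''$. Neither kernel contains the other. By Step~1 and the Rieffel homeomorphism, every automorphism of $\OO_Y$ permutes $\{I',I''\}$. The group $\T$ has no nontrivial homomorphism to $\Z/2\Z$, so $I'$ and $I''$ are gauge invariant.

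Let $N$ be a continuum with $b\in N$ and $v\notin N$. The algebra $D$ acts on the Hilbert $C(N)$-module $C(N)^2$ by compact operators. Hence, by \cite[Proposition~4.7]{Lan}, we obtain a homomorphism
\[
\rho\colon\OO_Y=\K(Z)\to\K(\Hi),\qquad\Hi:=Z\otimes_DC(N)^2 .
\]
Its fiber $\rho_x$ at $x\in N$ is the representation induced from $\ev_x$. Thus $\rho_x$ is irreducible for $x\neq b$, while $\rho_b=\rho'\oplus\rho''$. For $T\in\K(\Hi)$, the function $x\mapsto\|T_x\|$ is continuous on $N$. In particular, a projection in $\K(\Hi)$ that vanishes at one point of $N$ vanishes everywhere.

\smallskip
\noindent\textsc{Step 3: Two projections.}
A gauge-invariant ideal is generated by its intersection with the core, and the core is the closure of the increasing union of the $C_n$. Since $I''\not\subseteq I'$, for all large $n$ there is a positive $c\in C_n$ with $\rho''(c)=0$ and $\rho'(c)\neq0$.

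The operator $\rho_b(c)$ is compact, so there is an interval $[t_1,t_2]\subseteq(0,\|\rho'(c)\|)$, with $t_1<t_2$, that misses its spectrum. Choose $g\in C_c((0,\infty))$ that equals $1$ on $[t_1,t_2]$ and vanishes on that spectrum. For $x$ near $b$ we have $\|\rho_x(g(c))\|<1$, so $[t_1,t_2]$ also misses the spectrum of $\rho_x(c)$. Let $h$ be a continuous function that is $0$ on $[0,t_1]$ and $1$ on $[t_2,\infty)$. After replacing $N$ by a smaller continuum through $b$, the element $P':=\rho(h(c))$ is a projection in $\rho(C_n)$. Its fiber $P'_b$ is nonzero and is supported in the space of $\rho'$.

Exchanging the roles of $I'$ and $I''$ and shrinking $N$ once more, we obtain a projection $P''\in\rho(C_n)$ whose fiber $P''_b$ is nonzero and is supported in the space of $\rho''$. By Step~2, both projections are nonzero at every point of $N$.

\smallskip
\noindent\textsc{Step 4: The contradiction.}
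Let $m,l\geq n$, and put $L:=[P'\rho(Y^m)\rho(Y^l)^*P'']$. Since $\rho_b=\rho'\oplus\rho''$, every element of $L$ vanishes at $b$. So the projection $Q\in[LL^*]$ of Lemma~\ref{key} vanishes at $b$. Therefore $Q=0$, and so $L=0$. By \eqref{increasing}, the sets $Y^m(Y^l)^*$ with $m,l\geq n$ span a dense subspace of $\OO_Y$. We conclude that $P'\rho(\OO_Y)P''=0$. But at a point $x\neq b$ of $N$, the representation $\rho_x$ is irreducible and the projections $P'_x$ and $P''_x$ are nonzero. This is impossible, so (3) fails.
\end{proof}

\begin{example}
Taking $\Omega=[0,1]$, $b=0$ and $v=1$, we get the topological graph algebra
\[
\{f\in C([0,1],M_2):f(0)\text{ is diagonal and }f(1)=f(0)_{22}\,1\}.
\]
It is not Morita equivalent to the Cuntz-Pimsner algebra of any regular correspondence over a commutative or continuous-trace algebra.
\end{example}

\begin{proof}[Proof of Theorem~\ref{criterion}]
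Theorem~\ref{split} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and identify $\OO$ with its image in $\OO_Y$. Since $X$ is essential, the unit $p$ of $A$ is the unit of $\OO$. Thus $p\in B$ and $\OO=p\OO_Yp$.

The gauge actions agree, so by \eqref{increasing} the spaces $L_n:=p[Y^{n+1}(Y^n)^*]p$ increase and have dense union in $\OO^{(1)}$. By Lemma~\ref{key}, the algebra $[L_nL_n^*]$ has a unit $Q_n$ that is central in $pC_{n+1}p$. Since $A\subseteq pC_{n+1}p$, the projection $Q_n$ commutes with $A$. So $(Q_n)$ is an increasing approximate unit for $[\OO^{(1)}\OO^{(1)*}]$ consisting of projections that commute with $A$.

Suppose first that $K=0$. The core of $\TX$ leaves the summand $X$ of the Fock module invariant, and this gives a homomorphism $\theta\colon\OO^{(0)}\to\Li(X)$ extending $\phi$. The algebra $[\OO^{(1)}\OO^{(1)*}]$ is the closed span of the sets $X^k(X^k)^*$ with $k\geq1$, and $\theta$ maps it onto $\K(X)$. In this case put $\Pi_n:=\theta(Q_n)$.

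Under the other hypothesis $Q_n\in A$. Since $Q_n\in[X\OO]$, we have $Q_n\in K$ by \eqref{K-eq}. In this case put $\Pi_n:=\phi(Q_n)$, and note that $Q_n\xi\to\xi$ for $\xi\in X\subseteq\OO^{(1)}$.

In both cases the $\Pi_n$ are increasing projections in $\K(X)$ that commute with $\phi(A)$ and converge strongly to the identity. With $\Pi_{-1}:=0$, the correspondence $X$ is the direct sum of the proper correspondences $(\Pi_n-\Pi_{n-1})X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{components}]
A compact component of a locally compact Hausdorff space has a compact open neighborhood. So the components of $U$ are all compact if and only if $U$ is a union of compact open sets. If this holds, then $U$ is a countable disjoint union of such sets, and Theorem~\ref{graph-thm} applies.

For the converse, view the elements of $C^*(\Omega,\sigma)$ as functions on $G$ \cite[Proposition~II.4.2]{Ren1}. An element of the core that commutes with $C(\Omega)$ is supported on the arrows $(x,0,x)$, and therefore lies in $C(\Omega)$. So if there is a desingularization with $\Prim B$ Hausdorff, the preceding proof gives projections $Q_n\in K=C_0(U)$ with $Q_n\xi\to\xi$ for all $\xi\in C_c(U)$. Their supports are compact open sets that cover $U$.
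\end{proof}

Finally we show that Theorem~\ref{fell} does not extend to all correspondences over commutative algebras.

\begin{proposition}\label{liminal}
Let $A:=C([0,1])$, $H:=L^2([0,1])$ and $X:=H\otimes A$, with $A$ acting on the left by multiplication on $H$. Then $\OO_X$ has no desingularization over a liminal $C^*$-algebra.
\end{proposition}

\begin{proof}
No nonzero multiplication operator on $H$ is compact, so $J_X=0$ and $\OO_X=\TX$. Compose the map $\theta$ from the proof of Theorem~\ref{criterion} with evaluation at a point of $[0,1]$. This gives a representation $\tau$ of the core on $H$ in which $A$ acts by multiplication, and whose range contains $\K(H)$.

Suppose that $Y$ is a desingularization over a liminal algebra $B$, and let $p$ be the unit of $A$. The algebras $D_n:=\tau(pC_np)$ are unital and liminal, and they contain $\tau(A)$. They increase, with dense union in the range of $\tau$. Hence the ideal $I:=D_n\cap\K(H)$ of $D_n$ is nonzero for some $n$. Being a nonzero $C^*$-algebra of compact operators, $I$ acts irreducibly and nontrivially on some closed subspace $H'=[IH']$. This subspace is invariant and irreducible for $D_n$. It is finite-dimensional, because $D_n$ is unital and liminal. Then multiplication by the coordinate function on $H$ has an eigenvector, which is false.
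\end{proof}

\section{Concluding remarks}\label{conclusion}

Corollary~\ref{main-cor} reduces questions about $\OO_X$ that are invariant under Morita equivalence to the case of a single injective endomorphism. Since the corner is gauge invariant, the same is true of questions about gauge-invariant ideals. Unlike the passage to the core, this reduction keeps $A$ as a corner of the new coefficient algebra, and part (d) of Theorem~\ref{main} describes the rest of that algebra. For graphs, Theorem~\ref{graph-thm} makes the reduction to the row-finite case available for problems that involve the gauge action.

Two matters remain unsettled. First, Theorem~\ref{criterion} assumes that $A$ is unital, and it assumes either that $K=0$ or that the relative commutant of $A$ in the core lies in $A$. When $A$ is unital and $X$ is essential but the second assumption fails, our proof gives only a necessary condition for a desingularization with Hausdorff primitive ideal space: the algebra $[\OO^{(1)}\OO^{(1)*}]$ must have an approximate unit of projections commuting with $A$. We do not have an exact criterion in that generality. Second, Proposition~\ref{liminal}, unlike Theorem~\ref{dimension}, uses the compatibility conditions of Definition~\ref{desing}. We do not know whether every Cuntz-Pimsner algebra with commutative coefficients is Morita equivalent, in some way that ignores those conditions, to the algebra of a regular correspondence over a liminal $C^*$-algebra.

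\end{document}
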